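\documentclass[10pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{Roots of Theta Series and Weight Enumerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a nonconstant power series has integer coefficients and constant term 1, then there is a largest $n$ for which its $n$th root again has integer coefficients. We prove that for the theta series of a lattice this $n$ divides the dimension, which is the strong form of a conjecture of Heninger, Rains, and Sloane. More generally, for a modular form of weight $k$ on $\Gamma_0(N)$ with leading term $x^h$, we show that $n$ divides both $2k$ and $24h$. We also compute $n$ for extremal even unimodular lattices, for Preparata codes, and for extended BCH codes. The last computation proves a second conjecture of the same authors.
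\end{abstract}

\section{Introduction}\label{sec:intro}

The lattice $E_8$ has 240 vectors of norm 2, 2160 of norm 4, 6720 of norm 6, and so on. The generating function of these numbers has an eighth root with integer coefficients:
\[
\big(1+240x^2+2160x^4+6720x^6+\cdots\big)^{1/8}=1+30x^2-2880x^4+416640x^6-\cdots.
\]
Could some other 8-dimensional lattice admit a sixteenth root? Could one admit a cube root?

To put these questions in their general form, let $\cR:=1+x\ZZ[[x]]$ and $\cP_n:=\{g^n\colon g\in\cR\}$. If $f\in\cR$ is not 1, then there is a largest $n$ with $f\in\cP_n$. We call it the \emph{root index} of $f$ and denote it by $\rho(f)$. As we recall in Section~\ref{sec:notation}, $f\in\cP_n$ if and only if $n$ divides $\rho(f)$. The series that concern us are the theta series of a lattice $\Lambda\subseteq\RR^d$ with integer norms and the weight enumerator of a code $C$:
\[
\Theta_\Lambda(x):=\sum_{u\in\Lambda}x^{u\cdot u},\qquad W_C(x):=\sum_{c\in C}x^{\wt(c)}.
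\]

The study of their roots was begun by Heninger, Rains, and Sloane~\cite{HRS}, following a numerical observation of Somos. They showed that $\Theta_\Lambda\in\cP_d$ when $\Lambda$ is $E_8$, the Leech lattice, or a Barnes-Wall lattice, and that the weight enumerator of a Reed-Muller code of order $r$ lies in $\cP_{2^r}$. Pomerat and Straub~\cite{PS} have since given further criteria for a general power series to lie in $\cP_n$.

Those theorems on lattices are lower bounds for the root index. In the other direction, it is conjectured in \cite[Conjecture~1]{HRS} that $\Theta_\Lambda\in\cP_n$ forces $n\le d$, and the stronger conjecture that it forces $n\mid d$ is raised there as well. We know of no earlier proof of either statement. Our main result is that both are true, so the answer to each of our opening questions is no.

\begin{thm}\label{thm:main}
If $\Lambda$ is a $d$-dimensional lattice and $\Theta_\Lambda\in\cP_n$, then $n$ divides $d$.
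\end{thm}

Every divisor of $d$ does occur, for $\Lambda=\ZZ^d$.

The idea of the proof is as follows. Let $P$ be a power of a prime $p$. A $P$th root of a modular form $f$ is usually not a modular form. Modulo $p$, however, an integral $P$th root is obtained by keeping every $P$th coefficient of $f$, and this operation preserves both modularity and weight. It follows that $f$ is congruent modulo $pP$ to a form whose weight is $P$ times as large. By a principle of Serre~\cite{Serre} and Katz~\cite{Katz}, congruent forms have congruent weights, and this gives the divisibility. The level of a lattice may be divisible by any power of $p$, and $p$ may be 2 or 3, so we include an elementary proof of the form of that principle that we need.

In addition to Theorem~\ref{thm:main}, we obtain the following results.
\begin{itemize}
\item Modular forms: if $F\in\cP_n$ and $x^hF$ is a modular form of weight $k$ on some $\Gamma_0(N)$, then $n$ divides $2k$ and $24h$. There is no other restriction on $(n,k,h)$.
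\item Even unimodular lattices: when the minimal norm is at least $d/24$, the sufficient condition for $\Theta_\Lambda\in\cP_n$ used in \cite{HRS} is also necessary. This determines the root index of every extremal lattice.
\item BCH codes: the extended binary BCH code of length $2^m$ and designed distance $2t-1$ has root index $2^m/d'$, where $d'$ is the least power of 2 that is at least $2t$. Membership in $\cP_{2^m/d'}$ is \cite[Conjecture~2]{HRS}, and was verified there for $m\le6$.
\item Preparata codes: the code of length $4^m$ has root index $2^{2m-3}$. Membership in $\cP_{2^{m-3}}$ was suggested without proof in \cite[Section~4]{HRS}.
\end{itemize}

The remaining sections are arranged as follows.
\begin{description}
\item[Section \ref{sec:notation}:] Fix notation and collect the congruences satisfied by powers.
\item[Section \ref{sec:forms}:] Bound the root index of a modular form, and give a finite test for it.
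\item[Section \ref{sec:lattices}:] Prove Theorem~\ref{thm:main} and treat even unimodular lattices.
\item[Section \ref{sec:bch}:] Compute the root index of the BCH codes.
\item[Section \ref{sec:prep}:] Compute the root index of the Preparata codes.
\end{description}

\section{Notation and Basic Congruences}\label{sec:notation}

The letter $p$ always denotes a prime, $\nu_p$ is the $p$-adic valuation, and $P=p^j$ is a power of $p$ with $j\ge1$. Congruences between power series are taken coefficient by coefficient. For $f\in\cR$, the root $f^{1/n}$ is the one in $1+x\QQ[[x]]$. We use the operators
\[
D\sum_i a_ix^i:=\sum_i i\,a_ix^i\qquad\text{and}\qquad U_P\sum_i a_ix^i:=\sum_i a_{Pi}\,x^i.
\]

Our first lemma is essentially contained in \cite[Theorems 1, 4, 16 and Lemma 5]{HRS}. We use it in every section, so we recall the proof.

\begin{lem}\label{lem:basic}\mbox{}
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
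\item In any commutative ring, $A\equiv B\pmod p$ implies $A^P\equiv B^P\pmod{pP}$.
\item If $f=G^P$ with $G\in\ZZ[[x]]$, then $f\equiv G(x^P)\pmod p$ and
\begin{equation}\label{eq:frob}
f\equiv(U_Pf)^P\pmod{pP}.
\end{equation}
\item If $f\in\cR$, $g\in\cP_P$, and $f\equiv g\pmod{pP}$, then $f\in\cP_P$.
\item $\cP_r\cap\cP_s=\cP_{\lcm(r,s)}$.
\end{enumerate}
\end{lem}

If $f=1+a_ix^i+\cdots$ lies in $\cP_n$, then $n\mid a_i$, so $\rho(f)$ exists for $f\ne1$. Part (iv) shows that $f\in\cP_n$ exactly when $n\mid\rho(f)$, and lets us work with one prime at a time. Parts (ii) and (iii) show that \eqref{eq:frob} is necessary and sufficient for $f\in\cR$ to lie in $\cP_P$. Together with (i), this gives a special case that we use twice:
\begin{equation}\label{eq:one}
\text{if } f\equiv1\pmod p,\quad\text{then}\quad f\in\cP_P\iff f\equiv1\pmod{pP}.
\end{equation}

\begin{proof}
By the binomial theorem, $A\equiv B\pmod{p^i}$ with $i\ge1$ implies $A^p\equiv B^p\pmod{p^{i+1}}$. This gives (i) by induction.

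In $\FF_p[[x]]$ we have $G^P=G(x^P)$. Hence $U_Pf\equiv G\pmod p$, and \eqref{eq:frob} follows from (i).

For (iii), write $f/g=1+pPy$ with $y\in x\ZZ[[x]]$. The coefficient of $y^i$ in $(1+pPy)^{1/P}$ is
\[
\binom{1/P}{i}(pP)^i=\frac{p^i}{i!}\prod_{s=0}^{i-1}(1-sP).
\]
The left side is integral at every prime other than $p$, and the right side is integral at $p$ because $\nu_p(i!)\le i$. Thus $f/g\in\cP_P$.

Finally, $1/\lcm(r,s)$ is an integer combination of $1/r$ and $1/s$, and $\cR$ is a group. This gives (iv).
\end{proof}

We identify a modular form with its expansion in $x=e^{2\pi i\tau}$, and refer to \cite{DS} for the standard theory. The space $M_k(\Gamma)$ consists of the holomorphic forms of integer weight $k$ and trivial character on $\Gamma$, and $f|\gamma$ is the usual action of $\gamma\in\SL_2(\ZZ)$ in that weight. A weakly holomorphic form is allowed poles at the cusps. If $p\mid N$, then $U_P$ maps $M_k(\Gamma_0(N))$ to itself.

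We write $\Delta=x\prod_{i\ge1}(1-x^i)^{24}$ and, for even $w\ge2$, $E_w=1-\frac{2w}{B_w}\sum_{i\ge1}\sigma_{w-1}(i)x^i$. The von Staudt-Clausen theorem gives
\begin{equation}\label{eq:staudt}
E_w\equiv1\pmod{p^{1+\nu_p(2w)}}\qquad\text{whenever }(p-1)\mid w.
\end{equation}
We also use Sturm's theorem~\cite{Sturm}: if $f\in M_k(\Gamma_0(N))$ has $p$-integral rational coefficients, and $p$ divides those of index at most $k\,[\SL_2(\ZZ):\Gamma_0(N)]/12$, then $p$ divides all of them. Dividing repeatedly by $p$ gives the same statement for any power of $p$.

\section{Modular forms}\label{sec:forms}

In this section we find all the restrictions that the weight and the order at infinity place on the root index. The hypothesis is stated for a power of the form, so that it covers fractional weights and multiplier systems of finite order.

\begin{thm}\label{thm:forms}
Let $F\in\cP_n$ and $k,h\in\QQ$. Suppose that, for some positive integers $e$ and $N$, the series $(x^hF)^e$ is a weakly holomorphic modular form of integer weight $ek$ and trivial character on $\Gamma_0(N)$. Then $2k/n$ and $24h/n$ are integers.
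\end{thm}

This is best possible. Let $\theta=\sum_{i\in\ZZ}x^{i^2}$, which has no zeros in the upper half-plane. If $2k/n$ and $24h/n$ are integers, then $F=\theta^{2k-24h}\prod_{i\ge1}(1-x^i)^{24h}$ satisfies the hypothesis with $e=24$ and $N=4$.

The proof rests on two lemmas. The first supplies forms of weight 1 that are congruent to constants.

\begin{lem}\label{lem:eis}
Let $N\ge4$ be even. There are forms $H_a\in M_1(\Gamma_1(N))$, indexed by the nonzero classes $a$ modulo $N$, such that
\[
H_a\in a-\frac N2+Nx\,\ZZ[[x]]\qquad(0<a<N),
\]
and such that $H_a|\gamma=H_{aA}$ for every $\gamma\in\Gamma_0(N)$ with upper left entry $A$.
\end{lem}

\begin{proof}
We use Hecke's Eisenstein series of weight 1 (see \cite[Section~4.8]{DS}). Suitably normalized, these are forms $Z_v\in M_1(\Gamma(N))$, indexed by the nonzero row vectors $v\in(N^{-1}\ZZ/\ZZ)^2$, that satisfy $Z_v|\gamma=Z_{v\gamma}$ for $\gamma\in\SL_2(\ZZ)$ and
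\[
Z_{(r,0)}=r-\frac12-\sum_{t\ge0}\frac{x^{t+r}}{1-x^{t+r}}+\sum_{t\ge1}\frac{x^{t-r}}{1-x^{t-r}}\qquad(0<r<1).
\]
Set $H_a(\tau):=N\,Z_{(a/N,0)}(N\tau)$. This has an expansion of the stated shape. For
\[
\gamma=\begin{pmatrix}A&B\\ CN&A'\end{pmatrix}\in\Gamma_0(N),\qquad\text{put}\qquad
\gamma^*=\begin{pmatrix}A&BN\\ C&A'\end{pmatrix}.
\]
Then $N\gamma(\tau)=\gamma^*(N\tau)$ and $(a/N,0)\gamma^*\equiv(aA/N,0)\pmod{\ZZ^2}$. Hence $H_a|\gamma=H_{aA}$, and in particular $H_a$ is invariant under $\Gamma_1(N)$.
\end{proof}

The second lemma is the congruence between weights, which goes back to Serre~\cite{Serre} and Katz~\cite{Katz}. The point of the proof is that the diamond operators respect congruences. This is usually deduced from the $q$-expansion principle (see \cite[Section~12.3]{DI}); here we deduce it from the Hecke operators.

\begin{lem}\label{lem:weights}
Let $0\le k\le l$, and let $f\in M_k(\Gamma_0(N))$ and $g\in M_l(\Gamma_0(N))$ have integer coefficients. If $f\equiv g\pmod m$, then
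\[
(a^{l-k}-1)f\equiv0\pmod m
\]
for every integer $a$ prime to $m$.
\end{lem}

\begin{proof}
Replacing $N$ by a multiple, we may assume that $4m\mid N$. Changing $a$ within its class modulo $m$, we may assume that $a$ is prime to $N$. For $b$ prime to $N$, define
\[
F_b:=\Delta\cdot\big(fH_b^{\,l-k}-g\big)\in M_w(\Gamma_1(N)),\qquad w:=l+12.
\]
Each $F_b$ has integer coefficients and constant term 0. Since $H_b\equiv b\pmod m$, we have
\[
F_b\equiv(b^{l-k}-1)\,\Delta f\pmod m.
\]
In particular $F_1\equiv0\pmod m$. As $\Delta/x$ is a unit of $\ZZ[[x]]$, it suffices to show that $F_a\equiv0\pmod m$.

Suppose not, and let $i\ge1$ be the least index at which $F_a$ has a coefficient not divisible by $m$. Let $\ell$ be any prime with $\ell a\equiv1\pmod N$. The diamond operator $\langle\ell\rangle$ is the action of a matrix in $\Gamma_0(N)$ whose lower right entry is congruent to $\ell$. Its upper left entry is then congruent to $a$, so $\langle\ell\rangle F_1=F_a$ by Lemma~\ref{lem:eis}. The Hecke operator $T_\ell$ on $M_w(\Gamma_1(N))$ therefore gives \cite[Proposition~5.2.2]{DS}
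\[
T_\ell F_1=U_\ell F_1+\ell^{w-1}F_a(x^\ell)\equiv\ell^{w-1}F_a(x^\ell)\pmod m.
\]
Thus $T_\ell F_1$ has integer coefficients, and the first one not divisible by $m$ has index $\ell i$. By Dirichlet's theorem there are infinitely many such $\ell$. So the group $L:=M_w(\Gamma_1(N))\cap\ZZ[[x]]$ contains infinitely many series that are pairwise incongruent modulo $m$.

On the other hand, $M_w(\Gamma_1(N))$ has finite dimension, so its elements are determined by a fixed finite number of coefficients. Hence $L$ is finitely generated and $L/mL$ is finite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Replacing $(F,n,k,h)$ by $(F^e,en,ek,eh)$ changes neither $2k/n$ nor $24h/n$, so we may assume that $e=1$. Then $k$ and $h$ are integers. Put $f:=x^hF$. Multiplying $f$ by a power of $\Delta^n$ preserves the hypothesis and changes $k$ and $h$ by multiples of $n$. We may therefore also assume that $f\in M_k(\Gamma_0(N))$, with $k,h\ge0$.

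We first show that $n\mid24h$. Since $F=g^n$ for some $g\in\cR$, we have $DF\equiv0$ and $Df\equiv hf\pmod n$. Recall that $Df-\frac k{12}E_2f\in M_{k+2}(\Gamma_0(N))$, and that $E_2(x)-ME_2(x^M)\in M_2(\Gamma_0(M))$ for every $M\ge1$. Taking $M=12n$, we see that
\[
f_1:=Df-kn\,E_2(x^{12n})\,f
\]
belongs to $M_{k+2}(\Gamma_0(12nN))$. It has integer coefficients and is congruent modulo $n$ to the form $hf$ of weight $k$. The leading coefficient of $f$ is 1, so Lemma~\ref{lem:weights} gives
\[
n\mid(a^2-1)h\qquad\text{for every $a$ prime to $n$.}
\]
Given $p\mid n$, choose such an $a$ with $a\equiv2\pmod{p^2}$ if $p$ is odd, and with $a\equiv3\pmod{16}$ if $p=2$. In both cases $\nu_p(a^2-1)=\nu_p(24)$. Hence $n\mid24h$.

It remains to show that $n\mid2k$. Replace $f$ by $f\Delta^{(n-1)h}$. This adds $24(n-1)h$, a multiple of $n$, to $2k$. The new $f$ is
\[
x^{nh}\,g^n\prod_{i\ge1}(1-x^i)^{24h(n-1)},
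\]
which is the $n$th power of an element of $\ZZ[[x]]$. Let $P=p^j$ divide $n$. The congruence \eqref{eq:frob} now relates two forms on $\Gamma_0(pN)$, namely $f$ of weight $k$ and $(U_Pf)^P$ of weight $kP$. By Lemma~\ref{lem:weights},
\[
a^{k(P-1)}\equiv1\pmod{pP}\qquad\text{for every $a$ prime to $p$.}
\]
If $p$ is odd, then $1+p$ has order $P$ modulo $pP$, and so $P\mid k$. If $p=2$, then 5 has order $P/2$ modulo $2P$, and so $P\mid2k$. Thus every prime power that divides $n$ divides $2k$.
\end{proof}

The group $\Gamma_0(N)$ cannot be replaced by $\Gamma_1(N)$ in Theorem~\ref{thm:forms}. For $n\ge2$ and $N=2n^2$, the form $H_2-H_1$ has weight 1 and lies in $1+Nx\ZZ[[x]]$, so it belongs to $\cP_n$ by Lemma~\ref{lem:basic}.

\subsection{A finite test}

For a form in $\cR$ of positive weight, Theorem~\ref{thm:forms} leaves finitely many candidates for the root index. The next proposition decides each of them from finitely many coefficients.

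\begin{prop}\label{prop:test}
Let $f\in\cR\cap M_k(\Gamma_0(N))$ with $k\ge4$, let $n\mid2k$, and set
\[
B:=\frac{kn^2}{12}\,[\SL_2(\ZZ):\Gamma_0(nN)].
\]
If the coefficients of $f^{1/n}$ of index at most $B$ are integers, then $f\in\cP_n$.
\end{prop}

\begin{proof}
Let $P=p^j$ divide $n$, and choose $G\in\cR$ that agrees with $f^{1/P}=(f^{1/n})^{n/P}$ up to index $B$. Then $f$ agrees with $G^P$ up to index $B$, so $U_Pf\equiv G\pmod p$ up to index $B/P$. By Lemma~\ref{lem:basic}(i), the congruence \eqref{eq:frob} holds up to index $B/P$.

Since $P\mid2k$, \eqref{eq:staudt} gives $E_{k(P-1)}\equiv1\pmod{pP}$. Hence the form
\[
f\,E_{k(P-1)}-(U_Pf)^P\in M_{kP}(\Gamma_0(nN))
\]
vanishes modulo $pP$ up to index $B/P$. As $P\le n$, this is far enough for Sturm's theorem to apply. So \eqref{eq:frob} holds at every index, and $f\in\cP_P$.
\end{proof}

\section{Lattices}\label{sec:lattices}

If $\Lambda\subseteq\RR^d$ has integer norms, then $\sqrt2\,\Lambda$ is an even lattice. By the theorem of Hecke and Schoeneberg \cite[Section~4.9]{Miyake}, the series $\Theta_\Lambda^2=\Theta_{\Lambda\oplus\Lambda}$ is a modular form of weight $d$ on some $\Gamma_0(N)$, with a character of order at most 2. Consequently
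\begin{equation}\label{eq:fourth}
\Theta_\Lambda^4\in M_{2d}(\Gamma_0(N)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis $\Theta_\Lambda\in\cP_n$ includes the statement that $\Lambda$ has integer norms. By \eqref{eq:fourth}, Theorem~\ref{thm:forms} applies with $F=\Theta_\Lambda$, $h=0$, $k=d/2$, and $e=4$. It shows that $d/n$ is an integer.
\end{proof}

The restriction to integer norms can be removed. For any lattice $\Lambda$, the additive monoid $S$ generated by the norms has only finitely many elements below any bound. The binomial series therefore defines $\Theta_\Lambda^{1/n}$ as a formal series with exponents in $S$.

\begin{cor}
Let $\Lambda$ be any lattice in $\RR^d$. If $\Theta_\Lambda^{1/n}$ has integer coefficients, then $n\mid d$.
\end{cor}

\begin{proof}
Let $V$ be the $\QQ$-span of the entries of a Gram matrix of $\Lambda$. Define a $\QQ$-linear map $\varphi\colon V\to\QQ$ by sending each element of a basis to a nearby rational number. If the approximations are close enough, then $\varphi(u\cdot u)\ge\frac12\,u\cdot u$ for all $u\in\Lambda$. After multiplying $\varphi$ by a positive integer, we may assume that it takes the Gram matrix of $\Lambda$ to that of a $d$-dimensional lattice $\Lambda'$ with integer norms.

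Since $\varphi(s)\ge s/2$ on $S$, the substitution $x^s\mapsto x^{\varphi(s)}$ is a well-defined ring homomorphism on series with exponents in $S$. It preserves constant terms and integrality, and it takes $\Theta_\Lambda$ to $\Theta_{\Lambda'}$. Hence $\Theta_{\Lambda'}\in\cP_n$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Even unimodular lattices}

The roots of extremal theta series found in \cite{HRS} all come from congruences $\Theta_\Lambda\equiv1$. We show next that this is their only possible source, provided the minimal norm is not too small.

\begin{thm}\label{thm:unimodular}
Let $\Lambda\subseteq\RR^d$ be an even unimodular lattice with minimal norm at least $d/24$. Then $\Theta_\Lambda\in\cP_n$ if and only if $\Theta_\Lambda\equiv1\pmod{n\prod_{p\mid n}p}$.
\end{thm}

The hypothesis holds for every even unimodular lattice with $d\le48$. In the next dimension, $d=56$, the orthogonal sum of seven copies of $E_8$ has its theta series in $\cP_7$, but that series is not congruent to 1 modulo 7.

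\begin{proof}
The congruence is sufficient by Lemma~\ref{lem:basic}. For the converse, write $\Theta_\Lambda(x)=f(x^2)$. Here $f\in M_k(\SL_2(\ZZ))$, the weight $k=d/2$ is a multiple of 4, and $f=1+O(x^\mu)$ for an integer $\mu\ge k/24$. Suppose that $\Theta_\Lambda\in\cP_n$, so that $f\in\cP_n$, and let $p\mid n$. By \eqref{eq:one}, it is enough to prove that $f\equiv1\pmod p$.

For $p=2$ this follows by pairing $u$ with $-u$. For odd $p$, write $f=G^p$ with $G\in\cR$. Then $G=1+O(x^\mu)$, and so
\[
f\equiv G(x^p)\equiv1+O(x^{p\mu})\pmod p.
\]
If $p=3$, then $E_4\equiv1\pmod3$ and $3\mu>k/12$. Sturm's theorem, applied to $f-E_4^{k/4}$, gives $f\equiv1\pmod3$. If $p\ge5$, then by \eqref{eq:staudt} the form
\[
f^{(p-1)/2}-E_{p-1}^{k/2}
\]
of weight $k(p-1)/2$ vanishes modulo $p$ to order at least $p\mu>k(p-1)/24$. Sturm's theorem gives $f^{(p-1)/2}\equiv1\pmod p$. The only roots of unity in $\FF_p[[x]]$ are constants, so again $f\equiv1\pmod p$.
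\end{proof}

An even unimodular lattice is \emph{extremal} if its minimal norm is $2\lfloor d/24\rfloor+2$.

\begin{cor}
If $\Lambda\subseteq\RR^d$ is an extremal even unimodular lattice, then
\[
\rho(\Theta_\Lambda)=\prod_{(p-1)\mid d/2}p^{\nu_p(d)}.
\]
\end{cor}

\begin{proof}
That the product divides $\rho(\Theta_\Lambda)$ is \cite[Theorem~8]{HRS}. Conversely, $\rho(\Theta_\Lambda)$ divides $d$ by Theorem~\ref{thm:main}. If $p$ divides $\rho(\Theta_\Lambda)$, then by Theorem~\ref{thm:unimodular} the form $f$ above, of weight $d/2$, is congruent modulo $p$ to the form 1, of weight 0. Lemma~\ref{lem:weights}, with $a$ a primitive root, gives $(p-1)\mid d/2$.
\end{proof}

\section{BCH codes}\label{sec:bch}

Let $q$ be a power of $p$, let $Q=q^m$, and let $1\le\delta<Q$. Adding an overall parity check to the narrow-sense primitive BCH code of length $Q-1$ and designed distance $\delta$ gives the code
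\[
C=\bigg\{c\colon\FF_Q\to\FF_q\ \bigg|\ \sum_{z\in\FF_Q}c(z)z^i=0\ \text{ for }0\le i<\delta\bigg\},
\]
where $0^0=1$. Any $\delta$ columns of this system form a Vandermonde matrix, so every nonzero word of $C$ has weight at least $\delta+1$. Conjecture~2 of \cite{HRS} follows from the case $q=2$, $\delta=2t-1$ of the next theorem.

\begin{thm}\label{thm:bch}
Let $d'$ be the least power of $p$ that is at least $\delta+1$. The largest power of $p$ dividing $\rho(W_C)$ is $Q/d'$. If $q=2$, then $\rho(W_C)=Q/d'$.
\end{thm}

As in the treatment of Reed-Muller codes in \cite[Theorem~12]{HRS}, we count orbits of the translation group, but we do so on the words \emph{outside} the code. The following lemma disposes of the odd primes in the binary case.

\begin{lem}\label{lem:odd}
Let $C$ be a binary code, not necessarily linear, that contains $0$ and whose size and length $N\ge2$ are powers of $2$. If $W_C(x)=x^NW_C(1/x)$, then $\rho(W_C)$ is a power of $2$.
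\end{lem}

\begin{proof}
If $W_C\in\cP_n$, then $n$ divides every coefficient of the polynomial $W_C'$, and so $n\mid W_C'(1)$. By the symmetry, $W_C'(1)=|C|\,N/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bch}]
The additive group of $\FF_Q$ acts on words by translation. This action preserves weight, and by the binomial theorem it preserves $C$. We claim that every word whose stabilizer $H$ has order $p^s\ge d'$ belongs to $C$.

Such a word is constant on the cosets of $H$, so it suffices to show that $\sum_{z\in b+H}z^i=0$ for $b\in\FF_Q$ and $0\le i<\delta$. Write $z=b+y_1h_1+\cdots+y_sh_s$, where $h_1,\dots,h_s$ is a basis of $H$ and $y_1,\dots,y_s\in\FF_p$. Each power $z^{p^r}$ is an affine function of $(y_1,\dots,y_s)$. Since $i<p^s-1$, the digits of $i$ in base $p$ have sum less than $s(p-1)$, and so $z^i$ is given by a polynomial in $y_1,\dots,y_s$ of degree less than $s(p-1)$. In each of its monomials some variable has exponent less than $p-1$, and summing over that variable gives 0. This proves the claim.

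The words outside $C$ therefore fall into orbits whose sizes are multiples of $pQ/d'$. The set of all words has weight enumerator $(1+(q-1)x)^Q$, so
\begin{equation}\label{eq:bch}
W_C\equiv\big(1+(q-1)x\big)^Q\pmod{pQ/d'}.
\end{equation}
By Lemma~\ref{lem:basic}(iii), $W_C\in\cP_{Q/d'}$.

Now suppose that $W_C\in\cP_P$. From \eqref{eq:bch} we have $W_C\equiv1-x^Q\pmod p$. Parts (i) and (ii) of Lemma~\ref{lem:basic} then show that $P\mid Q$ and that
\[
W_C\equiv\big(1-x^{Q/P}\big)^P\pmod{pP}.
\]
The coefficient of $x^{Q/P}$ on the right is $-P$, which is not divisible by $pP$. So $C$ has a word of weight $Q/P$. This weight is a power of $p$ and is at least $\delta+1$, whence $P\le Q/d'$.

Finally, let $q=2$. The claim shows that $C$ contains the all-ones word, so Lemma~\ref{lem:odd} applies.
\end{proof}

\section{Preparata codes}\label{sec:prep}

Let $N=4^m$ with $m\ge2$, and let $C$ be the Preparata code of length $N$, which has $2^N/N^2$ words. Its weight enumerator is the MacWilliams transform of that of the Kerdock code \cite[Chapter~15]{MS}. That is,
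\begin{equation}\label{eq:macw}
W_C=\frac1{N^2}\sum_wA_w\,(1+x)^{N-w}(1-x)^w,
\end{equation}
where the nonzero $A_w$ are
\[
A_0=A_N=1,\qquad A_{N/2}=2N-2,\qquad A_{(N\pm\sqrt N)/2}=\frac{N(N-2)}2.
\]

\begin{thm}
The Preparata code of length $N=4^m$ has $\rho(W_C)=N/8=2^{2m-3}$.
\end{thm}

\begin{proof}
Only even $w$ occur in \eqref{eq:macw}, so $W_C(x)=x^NW_C(1/x)$. By Lemma~\ref{lem:odd}, $\rho(W_C)$ is a power of 2. Set $\Phi:=W_C/(1-x^2)^{N/2}\in\cR$. Since $(1-x^2)^{N/2}\in\cP_{N/2}$, it suffices to show that $\Phi$ lies in $\cP_{N/8}$ but not in $\cP_{N/4}$.

The series
\[
\lambda:=\frac12\log\frac{1+x}{1-x}=x+\frac{x^3}3+\frac{x^5}5+\cdots
\]
has 2-integral coefficients, and $(1+x)^{N-w}(1-x)^w=(1-x^2)^{N/2}\exp\big((N-2w)\lambda\big)$. Thus \eqref{eq:macw} becomes
\[
\Phi=\frac{2\cosh(N\lambda)+N(N-2)\cosh(\sqrt N\lambda)+2N-2}{N^2}=1+\sum_{i\ge1}c_i\lambda^{2i},
\]
where
\[
c_i=\frac{N^{i-1}\,(2N^{i-1}+N-2)}{(2i)!}.
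\]
We have $c_1=N/2$ and $c_2=N(3N-2)/24$, so $\nu_2(c_1)=2m-1$ and $\nu_2(c_2)=2m-2$. For $i\ge3$, the bound $\nu_2((2i)!)\le2i-1$ gives
\[
\nu_2(c_i)\ge2m(i-1)+1-(2i-1)=(2m-2)(i-1)\ge2m-1.
\]
Hence $\Phi\equiv1+c_2\lambda^4\pmod{N/2}$. So $\Phi$ is congruent to 1 modulo $N/4$ but not modulo $N/2$, and the theorem follows from \eqref{eq:one}.
\end{proof}

\end{document}
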